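# A short proof of global existence and decay for nematic liquid crystal flow in the half-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Wang and Wen proved that the simplified Ericksen–Leslie system in $\mathbb R^3_+$ has a unique global strong solution for finite-energy data that are small in $L^3$. They also proved that, for integrable data, the solution decays at the rates of the heat kernel. We give a short proof of the full theorem, based on one contraction and one estimate for the Duhamel integral. The proof also gives their $L^1$ gradient bound and their faster rates for weighted data.

## 1. Introduction

Let $\Omega=\mathbb R^3_+=\{x=(x',x_3):x_3>0\}$. We study the following system for a velocity $u$ and a director $d$ with values in $\mathbb S^2$:

$$
\begin{aligned}
&u_t+u\cdot\nabla u+\nabla\pi=\Delta u-\operatorname{div}(\nabla d\odot\nabla d),\qquad \operatorname{div}u=0,\\
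&d_t+u\cdot\nabla d=\Delta d+|\nabla d|^2d,\\
&u=\partial_3d=0\ \text{on }\partial\Omega,\qquad (u,d)\to(0,e_3)\ \text{as }|x|\to\infty,\qquad (u,d)|_{t=0}=(u_0,d_0).
\end{aligned}\tag{1}
$$

Here $(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$. As in [HWW], the three physical constants are set to $1$; their values play no role.

The data satisfy $u_0\in L^2_\sigma\cap L^3_\sigma$, $|d_0|=1$ and $\nabla d_0\in L^2\cap L^3$. Such a $d_0$ differs from a unique constant vector by an $L^6$ function. As the condition at infinity requires, this constant is $e_3$. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and put

$$U=(u,\nabla d),\qquad U_0=(u_0,\nabla d_0),\qquad \gamma(p,q)=\tfrac32\big(\tfrac1p-\tfrac1q\big),\qquad \gamma_q=\gamma(1,q).$$

A *global strong solution* is a pair $(u,d)$ with $|d|=1$ that satisfies (1) for some pressure $\pi$ and has the following properties. They are the nine regularity statements of [HWW, Theorem 1.1], regrouped.

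- **(R1)** $U\in C([0,\infty);L^2)\cap L^\infty(0,\infty;L^3)$, and $\nabla U,\ d_t\in L^2(0,\infty;L^2)$.
- **(R2)** $\nabla^2U,\ U_t,\ d_t\in C((0,\infty);L^2)$, and $\nabla^3U,\ U_t,\ \nabla U_t\in L^2(\tau,\infty;L^2)$ for every $\tau>0$.
- **(R3)** $\nabla|u|^{3/2},\ \nabla|\nabla d|^{3/2}\in L^2(0,\infty;L^2)$.

**Theorem.** *There is $\varepsilon>0$ such that the following hold whenever $\|u_0\|_3+\|\nabla d_0\|_3\le\varepsilon$.*

*(a) Problem (1) has exactly one global strong solution.*

*(b) If $u_0,\ d_0-e_3\in L^1$, then for all $t>0$*

$$\|u\|_q\le Ct^{-\gamma_q}\qquad(1<q\le\infty),$$

$$\|d-e_3\|_q+t^{1/2}\|\nabla u\|_q+t^{1/2}\|\nabla d\|_q+t\|\nabla^2d\|_q\le Ct^{-\gamma_q}\qquad(1\le q\le\infty).$$

*(c) If moreover $x_3u_0\in L^1$, then $\|u\|_q+t^{1/2}\|\nabla u\|_q\le Ct^{-1/2-\gamma_q}$ for all $t>0$ and $1<q\le\infty$.*

*The constants $C$ depend on $q$ and on the data.*

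### Previous work

The main theorem of Huang, Wang and Wen [HWW, Theorem 1.1] consists of (a) and (b), with the restrictions $1<q\le6$ for $\nabla u$, $q\le6$ for $\nabla^2d$, and $q>1$ for $d-e_3$. Their Theorem 1.2 is the bound for $\|\nabla u\|_1$ under the extra hypothesis $\nabla U_0\in L^2$. Their Corollary 1.1 is (c), with $q\le6$ for $\nabla u$.

Chen and Wang [CW] take these results as input. They extend the ranges to $q=\infty$, remove the extra hypothesis, and also treat higher derivatives. Mild solutions of the system have been constructed by fixed-point arguments in the whole space [W], in Lipschitz domains [CHT], and in the half-space [KLLT2].

The only proof of the full theorem that I know is the original one. It uses:

- a local existence theory and an $L^3$ energy inequality, both by reference to the whole-space arguments of [HW];
- two levels of time-weighted higher-order energy estimates;
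- the spectral splitting method of [BM];
- two continuity arguments;
- successive improvements of the rate for $\|\nabla d\|_2$, from $t^{-1}$ to $t^{-5/4+\delta}$ to $t^{-5/4}$.

### What is new

The contribution of this paper is the proof, which needs none of the steps just listed. We use norms $[\,\cdot\,]_p(t)$ that record a function and its gradient in all $L^q$ with $q\ge p$. In these norms the Duhamel integral is controlled by one scalar averaging operator $T$ (Lemma 1). If $V$ is the linear evolution of $U_0$, the solution satisfies

$$[U]_p\le[V]_p+C\varepsilon\,T[U]_p .$$

Thus $U$ inherits from $V$ the bounds that $T$ preserves. With $p=2$ this gives the rate $t^{-3/4}$ in one step, and one more use of Lemma 1 gives the other rates. With $p=6$ it reduces (R3) to a linear estimate, so the pressure is never estimated.

The scheme is Kato's [K], with $\|d\|_\infty$ added to the norm as in [W]. We run it in complex time, so that (R2) follows from Cauchy's estimate and elliptic regularity. Time analyticity is a classical tool for the Navier–Stokes equations; see [Ma]. The endpoint argument in Section 7 adapts a decomposition of Han [H], also used in [HWW]. Every result that we quote without proof is linear.

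## 2. Linear facts

Let $P$ be the Helmholtz projection. Let $A=-P\Delta$ be the Stokes operator, which is self-adjoint on $L^2_\sigma$ with domain $H^2\cap H^1_0\cap L^2_\sigma$. Let $\Gamma_t$ be the heat kernel of $\mathbb R^3$. Besides textbook analysis, we use three classical facts.

**(F1)** [Mc, DHP] For $1<p<\infty$, $P$ is bounded on $L^p$. The semigroup $e^{-zA}$ is analytic on $L^p_\sigma$ and bounded in each sector $|\arg z|\le\vartheta<\pi/2$.

**(F2)** (Solonnikov [So]; restated in [KLLT1, §1.1].) For $a\in L^2_\sigma$,

$$e^{-tA}a(x)=\int_\Omega\big(\Gamma_t(x-y)I+G^*(x,y,t)\big)a(y)\,dy,$$

where, with $y^*=(y',-y_3)$ and $k=0,1$,

$$|\nabla_x^kG^*|\le Ce^{-cy_3^2/t}(x_3^2+t)^{-k/2}(|x-y^*|^2+t)^{-3/2}.$$

**(F3)** [G, §IV.3] If $v\in D(A)$ and $-\Delta v+\nabla\pi=f\in H^k$ with $k\in\{0,1\}$, then $\|\nabla^{k+2}v\|_2\le C\|\nabla^kf\|_2$. The same estimate holds for the Dirichlet and Neumann Laplacians.

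Unless stated otherwise, constants in $\lesssim$ depend only on Lebesgue exponents.

Let $H(t)$ and $H_D(t)$ be the Neumann and Dirichlet heat semigroups, given by even and odd reflection. Put

$$S(t)(v,a_1,a_2,a_3)=\big(e^{-tA}Pv,\ H(t)a_1,\ H(t)a_2,\ H_D(t)a_3\big).$$

This is an analytic semigroup $e^{-t\mathcal A}$ on $\mathcal H=L^2_\sigma\times(L^2)^3$. By reflection, $S(t)(v,\nabla h)=(e^{-tA}Pv,\nabla H(t)h)$.

Put $\rho=x_3+y_3$. For $a\in\mathcal H$, extended by zero, we have

$$
\begin{gathered}
S(t)a=\Gamma_t*a+\int_\Omega R(\cdot,y,t)a(y)\,dy,\\
|\nabla_x^kR|\lesssim(\rho+\sqrt t)^{-k}\,(|x'-y'|+\rho+\sqrt t)^{-3}\qquad(k=0,1).
\end{gathered}\tag{2}
$$

This is clear for the reflected Gaussians. For $G^*$ it follows from (F2), because $(\rho+\sqrt t)/(x_3+\sqrt t)\le1+y_3/\sqrt t$.

Let $\Sigma=\{z\ne0:|\arg z|<\pi/4\}$. The usual $L^p$–$L^q$ estimates hold for $z\in\Sigma$:

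$$\|\nabla^kS(z)a\|_q\lesssim|z|^{-k/2-\gamma(p,q)}\|a\|_p\qquad(k=0,1,\quad 1<p<\infty,\quad p\le q\le\infty).\tag{3}$$

To see this, first let $z=t>0$. The case $q=\infty$ follows from (2) and Hölder's inequality. The case $q=p$, $k=0$ is (F1). The case $q=p$, $k=1$ follows from Schur's test, since $\int|\nabla_xR|\,dx+\int|\nabla_xR|\,dy\lesssim t^{-1/2}$. Interpolation gives the other $q$. For complex $z$, write $S(z)=S(h)S(z-h)$ with $h=\frac12\operatorname{Re}z$ and use (F1).

The same factorization, with $h$ small and fixed, shows that $S(z)$ is holomorphic as an operator from $L^2$ to

$$Y=H^1\cap W^{1,\infty}.$$

For $H$ and $H_D$, estimate (3) holds for all $k\ge0$ and $1\le p\le q\le\infty$.

For a matrix field $F$ and a vector field $g$ in $H^1$, write $N=(F,g)$ and $\mathcal DN=(P\operatorname{div}F,\nabla g)$. Then for $k=0,1$,

$$\|\nabla^kS(z)\mathcal DN\|_q\lesssim|z|^{-(k+1)/2-\gamma(r,q)}\|N\|_r\qquad(1\le r\le q\le\infty,\quad r<\infty,\quad q>1).\tag{4}$$

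For the *director part* $\nabla H(z)g$ this is a heat estimate, which also holds for $q=1$. For the velocity part, choose $m\in[r,q]\cap(1,\infty)$. Given a test field $\varphi$, put $\psi=e^{-\bar zA}P\varphi\in H^1_0$. By (3),

$$|(e^{-zA}P\operatorname{div}F,\varphi)|=|(F,\nabla\psi)|\lesssim|z|^{-1/2-\gamma(r,m)}\|F\|_r\|\varphi\|_{m'}.$$

This is (4) for $k=0$, $q=m$. The rest follows from $S(z)=S(z/2)^2$ and (3).

The same duality argument, with $|\psi(x)|\le\min(\|\psi\|_\infty,\,x_3\|\nabla\psi\|_\infty)$, gives the known bounds (cf. [FM])

$$\|\nabla^ke^{-tA}u_0\|_q\lesssim t^{-k/2-\gamma_q}\min\big(\|u_0\|_1,\ t^{-1/2}\|x_3u_0\|_1\big)\qquad(k=0,1,\quad 1<q\le\infty).\tag{5}$$

## 3. The Duhamel estimate

For a function $f(x,t)$ with $t\in\Sigma$, define

$$\langle f\rangle=|f|+|t|^{1/2}|\nabla f|,\qquad [f]_p(t)=\sup_{p\le q\le\infty}|t|^{\gamma(p,q)}\|\langle f\rangle(t)\|_q .$$

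By interpolation, the supremum is attained at $q=p$ or $q=\infty$. The product rule gives $\langle fg\rangle\le\langle f\rangle\langle g\rangle$. Hölder's inequality gives

$$\langle h\rangle\le\langle f\rangle\langle g\rangle\quad\Longrightarrow\quad[h]_r\le[f]_p[g]_q\qquad\big(\tfrac1r=\tfrac1p+\tfrac1q\big).\tag{6}$$

Estimate (3) says that $[S(\cdot)a]_p\lesssim\|a\|_p$ for $1<p<\infty$. Integrating along the segment $[0,t]$, define

$$\mathcal BN(t)=\int_0^tS(t-s)\mathcal DN(s)\,ds,\qquad Tf(t)=\int_0^1(1-\theta)^{-3/4}f(\theta t)\,d\theta .$$

**Lemma 1.** *Let $N:\Sigma\to Y$ be holomorphic, with $[N]_{3/2}$ bounded. Then $\mathcal BN:\Sigma\to Y\cap\mathcal H$ is holomorphic and tends to $0$ in $L^2$ as $t\to0$. For $1\le r\le p\le6$ with $p>1$,*

$$[\mathcal BN]_p\lesssim|t|^{1/2-\gamma(r,p)}\,T[N]_r .\tag{7}$$

*For the director part of $\mathcal BN$, this also holds with $p=r=1$.*

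*Proof.* Since $\|\mathcal DN(s)\|_2\lesssim|s|^{-3/4}[N]_{3/2}(s)$, the integral converges in $\mathcal H$ and tends to $0$ with $t$.

Put $s=\theta t$, $z=(1-\theta)t$ and $W=S(z)\mathcal DN(s)$, so that $\mathcal BN(t)=t\int_0^1W\,d\theta$. To prove (7) it suffices to show, for $q\in\{p,\infty\}$, that

$$\|W\|_q+|t|^{1/2}\|\nabla W\|_q\lesssim|t|^{-1/2-\gamma(r,q)}(1-\theta)^{-3/4}[N]_r(s).\tag{8}$$

If $\theta\le\frac12$, then $|z|\ge|t|/2$, and (8) follows from (4).

If $\theta>\frac12$, then $|s|\ge|t|/2$. Let $m=\min(q,6)$. Estimate $W$ by (4) and $\nabla W$ by (3), in both cases starting from $L^m$. The left side of (8) is then at most a constant times

$$|z|^{-1/2-\gamma(m,q)}\|\langle N\rangle(s)\|_m\le|z|^{-1/2-\gamma(m,q)}|s|^{-\gamma(r,m)}[N]_r(s).$$

Since $\gamma(m,q)\le\frac14$, this gives (8). For the director part, the heat estimates also allow $q=1$.

Finally, $W$ is holomorphic in $t$ with values in $Y$ for each $\theta$. By (8) with $r=\frac32$ and $p=2$, its $Y$-norm is $O((1-\theta)^{-3/4})$, locally uniformly in $t$. Hence $\mathcal BN$ is holomorphic. ∎

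The power of $|t|$ in (7) disappears when $\frac1r=\frac1p+\frac13$.

## 4. Construction of the solution

The scaling $(u,d)\mapsto(\lambda u,d)(\lambda x,\lambda^2t)$ preserves (1), the $L^3$ norms of the data, and all conclusions of the Theorem up to the values of $C$. It multiplies $\|U_0\|_2$ by $\lambda^{-1/2}$. So we may assume that $\|U_0\|_2\le\varepsilon$ as well. Then $V(t)=S(t)U_0$ satisfies $[V]_2+[V]_3\lesssim\varepsilon$.

From now on $N=(F,g)$ denotes the nonlinearity

$$F=-u\otimes u-\nabla d\odot\nabla d,\qquad g=-u\cdot\nabla d+\sum_j(\partial_jd\cdot\partial_jd)\,d,$$

extended to complex values as a polynomial. We solve

$$u(t)=e^{-tA}u_0+\int_0^te^{-(t-s)A}P\operatorname{div}F\,ds,\qquad d(t)=H(t)d_0+\int_0^tH(t-s)g\,ds.\tag{9}$$

Taking the gradient of the second equation gives $U=V+\mathcal BN$.

Let $X$ be the space of pairs $(u,d)$ such that $d:\Sigma\to L^\infty$ and $U:\Sigma\to Y\cap\mathcal H$ are holomorphic, and

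$$\|(u,d)\|_X=\sup_\Sigma\big(\|d\|_\infty+[U]_2+[U]_3\big)<\infty .$$

It is complete, because convergence in $X$ implies locally uniform convergence in $L^\infty$ and $Y$.

Consider the closed ball of radius $\varepsilon$ about $(e^{-tA}u_0,H(t)d_0)$. On it we have $[U]_2+[U]_3\lesssim\varepsilon$ and $\langle d\rangle\le\|d\|_\infty+[U]_3\lesssim1$. Hence

$$\langle N\rangle\lesssim\langle U\rangle^2.\tag{10}$$

Likewise, two points of the ball at distance $\delta$ satisfy $\langle d_1-d_2\rangle\le\delta$, so

$$\langle N_1-N_2\rangle\lesssim\big(\langle U_1\rangle+\langle U_2\rangle\big)\langle U_1-U_2\rangle+\delta\langle U_2\rangle^2 .$$

By (6), $[N]_r\lesssim\varepsilon^2$ and $[N_1-N_2]_r\lesssim\varepsilon\delta$ for $r=\frac65$ and $r=\frac32$.

The pair of integrals in (9) depends linearly on $N$. It belongs to $X$, with norm $\lesssim\sup_\Sigma([N]_{6/5}+[N]_{3/2})$. This follows from Lemma 1 with $(r,p)=(\frac65,2)$ and $(\frac32,3)$, together with the integrable bound

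$$\|H(t-s)g(s)\|_\infty\lesssim|t-s|^{-1/2}\|g(s)\|_3\le|t-s|^{-1/2}|s|^{-1/2}[N]_{3/2}(s).$$

So for small $\varepsilon$ the right side of (9) is a contraction of the ball into itself. Its fixed point $(u,d)$ satisfies

$$[U]_2+[U]_3\lesssim\varepsilon\quad\text{on }\Sigma.\tag{11}$$

It is real for $t>0$, because the Picard iterates are. From now on $t$ is real, and we write $B=U-V=\mathcal BN$.

Let $L^\infty_\kappa$ be the space of functions on $(0,\infty)$ with finite norm $\sup_t t^\kappa|f(t)|$.

**Lemma 2.** *Let $E$ be $L^2(0,\infty)$, $L^4(0,\infty)$, or $L^\infty_\kappa$ with $0\le\kappa\le\frac34$. Then $T$ is bounded on $E$. If $\varepsilon$ is below an absolute constant and $p\in\{2,6\}$, then $[V]_p\in E$ implies $[U]_p\in E$.*

*Proof.* The dilation $f\mapsto f(\theta\,\cdot)$ has norm at most $\theta^{-3/4}$ on $E$. So $T$ has norm at most $c_0=\int_0^1(1-\theta)^{-3/4}\theta^{-3/4}d\theta$.

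Take $\frac1r=\frac1p+\frac13$. By (6), (10) and (11), $[N]_r\lesssim[U]_3[U]_p\lesssim\varepsilon[U]_p$. Lemma 1 therefore gives

$$[U]_p\le[V]_p+C_0\varepsilon\,T[U]_p$$

with an absolute constant $C_0$. Assume $C_0c_0\varepsilon\le\frac12$, and iterate this inequality using the positivity of $T$. The remainder $(C_0\varepsilon T)^n[U]_p$ tends to zero pointwise, because $[U]_2\in L^\infty_0$ and $[U]_6\in L^\infty_{1/4}$ by (11). Thus

$$[U]_p\le\sum_{n\ge0}(C_0\varepsilon T)^n[V]_p,$$

and the series converges in $E$. ∎

## 5. Decay

Assume $u_0,\ d_0-e_3\in L^1$. In this section constants may depend on the data. Since $H(t)e_3=e_3$, the heat estimates give

$$\|\langle\nabla H(t)d_0\rangle\|_q\lesssim t^{-1/2-\gamma_q}\qquad(1\le q\le\infty).\tag{12}$$

Together with (5), this gives $[V]_2\lesssim\min(1,\ t^{-3/4}+t^{-5/4})\lesssim t^{-3/4}$. By Lemma 2 and (11),

$$[U]_2\lesssim(1+t)^{-3/4},\qquad\text{and so}\qquad[N]_1\lesssim[U]_2^2\lesssim(1+t)^{-3/2}.\tag{13}$$

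Splitting the integral that defines $T$ at $\theta=\frac12$, we find

$$T[N]_1(t)\lesssim t^{-1}\int_0^\infty(1+s)^{-3/2}ds+(1+t)^{-3/2}\lesssim t^{-1}.$$

Lemma 1 with $r=1$ and $p=\min(q,2)$ now yields

$$\|\langle U-V\rangle(t)\|_q\lesssim t^{-1/2-\gamma_q}\qquad(1<q\le\infty),\tag{14}$$

and for the director part this also holds with $q=1$.

Adding (14) to (5) gives the bounds on $u$ and $\nabla u$ in (b) and (c) for all $q>1$. Adding (14) to (12) gives the bounds on $\nabla d$ and $\nabla^2d$ for all $q\ge1$.

Finally, (9) and (13) give $\|d-e_3\|_1\le\|d_0-e_3\|_1+\int_0^\infty\|g\|_1\,ds\lesssim1$. By the Gagliardo–Nirenberg inequality,

$$\|d-e_3\|_\infty\lesssim\|d-e_3\|_1^{1/4}\|\nabla d\|_\infty^{3/4}\lesssim t^{-3/2}.$$

Interpolation gives the bound on $\|d-e_3\|_q$. This proves (b) and (c), except for the bound on $\|\nabla u\|_1$. That bound is not part of [HWW, Theorem 1.1], and we prove it in Section 7.

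## 6. Proof of (a)

No $L^1$ hypothesis is used in this section.

### The equations and (R2)

By Lemma 1, $U\in C([0,\infty);L^2)$ and $U(0)=U_0$. The $L^2$-valued function $\mathcal DN$ is smooth for $t>0$ and integrable near $0$. So the mild solution $U$ is classical [P, §4.3]:

$$U(t)\in D(\mathcal A),\qquad U_t+\mathcal AU=\mathcal DN\qquad(t>0).\tag{15}$$

In particular $U(t)\in H^2$, and $u=\partial_3d=0$ on $\partial\Omega$. The momentum equation holds with $\nabla\pi=(I-P)(\Delta u+\operatorname{div}F)$.

By (9), $d_t=\Delta d+g$. Since $\|g\|_2\le t^{-1/4}[N]_{3/2}$, we also have

$$\|d(t)-d_0\|_2\lesssim t^{1/2}\|\nabla d_0\|_2+t^{3/4}.\tag{16}$$

Thus $d(t)-d_0\in H^1\subset L^6$. The functions $u(t)$ and $d(t)-e_3$ are Lipschitz and lie in $L^6$, so they tend to zero at infinity.

Cauchy's estimate on the disc $|z-t|\le t/2$, which lies in $\Sigma$, and (11) give

$$\|U_t\|_2\lesssim t^{-1},\qquad\|\nabla U_t\|_2\lesssim t^{-3/2}.$$

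Also $\|\nabla N\|_2\le t^{-1}[N]_{6/5}\lesssim t^{-1}$. So (15) and (F3) give

$$\|\nabla^2U\|_2\lesssim t^{-1}.\tag{17}$$

By (11), $\|U\|_\infty+\|\nabla U\|_2\lesssim t^{-1/2}$ and $\|\nabla U\|_\infty\lesssim t^{-1}$. Since

$$|\nabla^2N|\lesssim|U||\nabla^2U|+|\nabla U|^2+|U|^2|\nabla U|,$$

we get $\|\nabla^2N\|_2\lesssim t^{-3/2}$. Then (F3) with $k=1$ gives $\|\nabla^3U\|_2\lesssim t^{-3/2}$.

The bounds for $U_t$, $\nabla U_t$ and $\nabla^3U$ are square integrable on $(\tau,\infty)$. The functions $U_t$ and $\mathcal AU=\mathcal DN-U_t$ are continuous in $L^2$ for $t>0$, and hence so are $\nabla^2U$ and $d_t$. This proves (R2).

### (R1) and the constraint $|d|=1$

Pair (15) with $U$ and integrate by parts. The right side becomes $-\int F:\nabla u-\int g\cdot\Delta d$, so

$$\frac d{dt}\|U\|_2^2+\|\nabla U\|_2^2\le C\|N\|_2^2.\tag{18}$$

Moreover $\|N\|_2\lesssim\|U\|_3\|U\|_6\lesssim\varepsilon\|\nabla U\|_2$. For small $\varepsilon$ we conclude that $\nabla U\in L^2(0,\infty;L^2)$, and then the same holds for $d_t=\Delta d+g$. With (11), this proves (R1).

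The function $\phi=|d|^2-1=(d-d_0)\cdot(d+d_0)$ lies in $H^2$ for $t>0$. By (16), it tends to $0$ in $L^2$ as $t\to0$. It satisfies

$$\phi_t+u\cdot\nabla\phi-\Delta\phi=2|\nabla d|^2\phi,\qquad\partial_3\phi|_{\partial\Omega}=0.$$

Therefore

$$\tfrac12\tfrac d{dt}\|\phi\|_2^2+\|\nabla\phi\|_2^2\le2\|\nabla d\|_3^2\|\phi\|_6^2\le C\varepsilon^2\|\nabla\phi\|_2^2 .$$

For small $\varepsilon$ this forces $\phi=0$.

### (R3)

We first prove the linear version.

**Lemma 3.** $\displaystyle\int_0^\infty\!\!\int_\Omega\langle V\rangle|\nabla V|^2\,dx\,dt\lesssim\|U_0\|_3^3.$

*Proof.* By Hölder's inequality in $x$, it suffices to bound the $L^3$ norms of

$$\sup_{t>0}\langle V\rangle\qquad\text{and}\qquad\Big(\int_0^\infty|\nabla V|^2dt\Big)^{1/2}$$

by $C\|U_0\|_3$. Split $V$ as in (2). For $\Gamma_t*U_0$, these two bounds are the Hardy–Littlewood maximal theorem and the Littlewood–Paley inequality in $L^3(\mathbb R^3)$ [St, Ch. I].

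For the remainder, put $\ell=|x'-y'|+\rho$ and $K(x,y)=\rho^{-1/2}\ell^{-5/2}$. By (2),

$$|R|+\sqrt t\,|\nabla_xR|\lesssim\ell^{-3}\le K,\qquad\int_0^\infty|\nabla_xR|^2dt\lesssim\ell^{-5}\int_0^\infty\frac{dt}{(\rho+\sqrt t)^3}=K^2.$$

By Minkowski's inequality, both contributions are thus bounded by a constant times $w(x)=\int_\Omega K(x,y)|U_0(y)|\,dy$. Since $\int_{\mathbb R^2}K\,dx'=C/\rho$, Young's inequality in $x'$ gives

$$\|w(\cdot,x_3)\|_{L^3(\mathbb R^2)}\lesssim\int_0^\infty\frac{\|U_0(\cdot,y_3)\|_{L^3(\mathbb R^2)}}{x_3+y_3}\,dy_3 .$$

By Hilbert's inequality, the kernel $(x_3+y_3)^{-1}$ defines a bounded operator on $L^3(0,\infty)$. Hence $\|w\|_3\lesssim\|U_0\|_3$. ∎

We use two elementary inequalities. The second follows from interpolation and Sobolev's inequality:

$$\big|\nabla|f|^{3/2}\big|^2\le\tfrac94|f||\nabla f|^2,\qquad\|f\|_6^4\le\|f\|_3\|f\|_9^3\lesssim\|f\|_3\big\|\nabla|f|^{3/2}\big\|_2^2.\tag{19}$$

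With Lemma 3 they give $V\in L^4(0,\infty;L^6)$. By (3), $[V]_6(t)\lesssim\|V(t/2)\|_6$. So Lemma 2 gives $[U]_6\in L^4(0,\infty)$. Lemma 1 with $r=p=3$ then gives

$$t^{-1/2}[B]_3\lesssim T\big([U]_6^2\big)\in L^2(0,\infty).\tag{20}$$

Since $U=V+B$ and $|B||\nabla V|^2\le t^{-1}|B|^3+t^{1/2}|\nabla V|^3$, we have pointwise

$$|U||\nabla U|^2\le2\langle V\rangle|\nabla V|^2+2t^{-1}|B|^3+2|U||\nabla B|^2 .$$

The first term is integrable on $\Omega\times(0,\infty)$ by Lemma 3. The spatial integral of the other two is at most $2([B]_3+[U]_3)\,t^{-1}[B]_3^2$. This is integrable in time by (20), because $[B]_3$ and $[U]_3$ are bounded. Now (R3) follows from (19).

### Uniqueness

Let $(\tilde u,\tilde d)$ be any global strong solution with the same data. We do not assume that it is small. By (R1), (R3) and (19), the function $m=\|U\|_6+\|\tilde U\|_6$ lies in $L^4(0,\infty)$.

Put $W=U-\tilde U$. By (R1), $d-\tilde d=\int_0^t(d_t-\tilde d_t)\,ds$ lies in $L^2$, so $\|d-\tilde d\|_6\lesssim\|W\|_2$. Hence

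$$\|N-\tilde N\|_2\lesssim m\|W\|_3+m^2\|d-\tilde d\|_6\lesssim m\|W\|_2^{1/2}\|\nabla W\|_2^{1/2}+m^2\|W\|_2 .$$

By (1) and (R2), $\tilde U$ satisfies (15) with $\tilde N$ in place of $N$. So (18) holds for the pair $W$, $N-\tilde N$. Young's inequality gives

$$\frac d{dt}\|W\|_2^2\lesssim m^4\|W\|_2^2 .$$

Since $W(0)=0$, Gronwall's lemma gives $W=0$, and then $d=\tilde d$. This completes the proof of (a), and with Section 5 the proof of [HWW, Theorem 1.1]. ∎

## 7. The endpoint bound for $\|\nabla u\|_1$

Assume the hypotheses of (b), and let constants depend on the data. Integrating (2) in $x$ gives the estimate of Giga, Matsui and Shimizu [GMS]:

$$\|\nabla e^{-tA}a\|_1\lesssim t^{-1/2}\|a\|_1\qquad(a\in L^2_\sigma\cap L^1).\tag{21}$$

So we need to bound $\|P\operatorname{div}F\|_1$. By (13) and (17),

$$\|\nabla^jF(t)\|_1\lesssim t^{-j/2}(1+t)^{-3/4}\qquad(j=0,1,2).$$

Extend $F_{13}=F_{31}$ and $F_{23}=F_{32}$ oddly across $\partial\Omega$, and the other entries evenly. By the boundary conditions, the odd entries vanish on $\partial\Omega$ and the even entries have zero normal derivative there. So the extension $F^e$ lies in $W^{2,1}(\mathbb R^3)\cap H^2(\mathbb R^3)$.

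The whole-space Helmholtz projection of $\operatorname{div}F^e$ is

$$\operatorname{div}F^e+\int_0^\infty\nabla\Gamma_\tau*\operatorname{div}\operatorname{div}F^e\,d\tau .$$

Its third component is odd in $x_3$, so its restriction to $\Omega$ is $P\operatorname{div}F$. The integrand has $L^1$ norm $\lesssim\min(\tau^{-1/2}\|\nabla^2F\|_1,\ \tau^{-3/2}\|F\|_1)$. Splitting the integral at $\tau=t$ gives

$$\|P\operatorname{div}F(t)\|_1\lesssim\|\nabla F\|_1+t^{1/2}\|\nabla^2F\|_1+t^{-1/2}\|F\|_1\lesssim t^{-1/2}(1+t)^{-3/4}.$$

By (9) and (21), and splitting at $s=t/2$,

$$\|\nabla u(t)\|_1\lesssim t^{-1/2}+\int_0^t(t-s)^{-1/2}s^{-1/2}(1+s)^{-3/4}\,ds\lesssim t^{-1/2}.$$

This completes the proof of the Theorem. ∎

## References

[BM] W. Borchers, T. Miyakawa, *$L^2$ decay for the Navier–Stokes flow in halfspaces*, Math. Ann. 282 (1988), 139–155.

[CHT] A. P. Choudhury, A. Hussein, P. Tolksdorf, *Nematic liquid crystals in Lipschitz domains*, arXiv:1709.06384.

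[CW] H. Chen, Y. Wang, *Optimal decay of global strong solutions to nematic liquid crystal flows in the half-space*, arXiv:2506.10255.

[DHP] W. Desch, M. Hieber, J. Prüss, *$L^p$-theory of the Stokes equation in a half space*, J. Evol. Equ. 1 (2001), 115–142.

[FM] Y. Fujigaki, T. Miyakawa, *Asymptotic profiles of nonstationary incompressible Navier–Stokes flows in the half-space*, Methods Appl. Anal. 8 (2001).

[G] G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations: Steady-State Problems*, 2nd ed., Springer, 2011.

[GMS] Y. Giga, S. Matsui, Y. Shimizu, *On estimates in Hardy spaces for the Stokes flow in a half space*, Math. Z. 231 (1999), 383–396.

[H] P. Han, *Asymptotic behavior for the Stokes flow and Navier–Stokes equations in half spaces*, J. Differential Equations 249 (2010), 1817–1852.

[HW] J. Hineman, C. Wang, *Well-posedness of nematic liquid crystal flow in $L^3_{\rm uloc}(\mathbb R^3)$*, Arch. Ration. Mech. Anal. 210 (2013), 177–218.

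[HWW] J. Huang, C. Wang, H. Wen, *Time decay rate of global strong solutions to nematic liquid crystal flows in $\mathbb R^3_+$*, J. Differential Equations 267 (2019); arXiv:1810.09645.

[K] T. Kato, *Strong $L^p$-solutions of the Navier–Stokes equation in $\mathbb R^m$, with applications to weak solutions*, Math. Z. 187 (1984), 471–480.

[KLLT1] K. Kang, B. Lai, C.-C. Lai, T.-P. Tsai, *The Green tensor of the nonstationary Stokes system in the half space*, Comm. Math. Phys. 399 (2023); arXiv:2011.00134.

[KLLT2] K. Kang, B. Lai, C.-C. Lai, T.-P. Tsai, *Applications of the Green tensor estimates of the nonstationary Stokes system in the half space*, arXiv:2407.07001.

[Ma] K. Masuda, *On the analyticity and the unique continuation theorem for solutions of the Navier–Stokes equation*, Proc. Japan Acad. 43 (1967), 827–832.

[Mc] M. McCracken, *The resolvent problem for the Stokes equations on halfspace in $L_p$*, SIAM J. Math. Anal. 12 (1981), 201–228.

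[P] A. Pazy, *Semigroups of Linear Operators and Applications to Partial Differential Equations*, Springer, 1983.

[So] V. A. Solonnikov, *Estimates for solutions of the nonstationary Stokes problem in anisotropic Sobolev spaces and estimates for the resolvent of the Stokes operator*, Russian Math. Surveys 58 (2003), 331–365.

[St] E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.

[W] C. Wang, *Well-posedness for the heat flow of harmonic maps and the liquid crystal flow with rough initial data*, Arch. Ration. Mech. Anal. 200 (2011), 1–19.
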